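# Production-independent bounds on the reach of exotic LHC datasets for long-lived new particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard, scouting, parking, low-pileup and heavy ion datasets of the LHC have been compared for displaced dimuon searches by simulating particular signals and selections. We derive inequalities between their optimal statistical significances that hold for every production mechanism and lifetime of an isotropically decaying resonance, using the published CMS scouting triggers. An exact parametrisation of the decay limits the sensitivity that a single-muon trigger can have outside the scouting acceptance. One form of this bound is optimal for light resonances, and another holds at all masses. The background enters through a single purity ratio.

For equal detector response, and a purity that does not favour asymmetric pairs, the Run 2 standard and parking datasets reach at most 1.32 and 0.80 times the significance of scouting, for masses up to 11 and 7.7 GeV respectively. For Run 3 the factors are 1.21 and 1.18 at any mass. No inequality holds in the opposite direction. We also show that the scouting data contain more collisions without a neighbour within several centimetres than the low-pileup run contains in total.

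## 1 Introduction

Light and feebly coupled particles often decay to muons that are too soft for the main triggers of ATLAS and CMS. Several special datasets have lower thresholds, at the price of a smaller luminosity or a reduced event record. Which of them deserves resources is a question that must be answered before the signal is known.

El Faham, Giammanco and Hajer [1] simulated a long-lived axion-like particle in five datasets and applied a mass-window selection. They found scouting and parking to be comparable with the standard proton-proton ($pp$) dataset, and low-pileup and heavy ion data to be much weaker. They left open how far this ranking extends beyond their model and detector simulation. For other signals, heavy ion collisions had been argued to be competitive [2].

CMS has published displaced dimuon searches with scouting in Run 2 [3] and Run 3 [4], and with parking [5], as well as performance studies of these streams [6, 7]. The searches have been reinterpreted for dark showers [8]. To our knowledge, all existing comparisons of reach rest on chosen signal samples.

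Here we replace the benchmark by inequalities valid for all production spectra, and the fixed selection by the optimal one. We also replace the uniform 3 GeV scouting threshold of [1] by the actual trigger menu. The datasets are then no longer nested, since single-muon triggers record pairs that scouting misses. Bounding the value of these pairs is our main task. No simulation is used, and every number follows from closed formulae and the stated inputs.

We build on three earlier ideas. Cuts on two-body decays, including cuts on the scalar sum of transverse momenta, were analysed by Salam and Slade [9], mainly at small boost. Longitudinal isolation from pileup is familiar from exclusive measurements [10]. The use of pileup as an unbiased sample was proposed by Nachman and Rubbo [11], realised by ATLAS [12], and applied to long-lived particles in [13].

Section 2 defines the class of signals and section 3 the datasets. Section 4 describes signal, background and detector analytically. The trigger inequalities are proved in section 5 and turned into a ranking in section 6. We conclude in section 7. Two calculations are deferred to appendices A and B.

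## 2 Light long-lived resonances

We consider a narrow particle of mass $m$ that is produced at the beam line and decays isotropically to $\mu^+\mu^-$. This covers any spin-zero particle, including the benchmark of [1], and any unpolarised one. Its transverse momentum $P$, rapidity $y$ and proper decay time $t$ may have any joint distribution. We write $M=\sqrt{P^2+m^2}$.

Muons are treated as massless, tracks as straight and thresholds as sharp. The muon transverse momenta are $p_1\ge p_2$, and
$$\Sigma=p_1+p_2,\qquad D=p_1-p_2 .$$

All datasets are compared in a common fiducial volume:

- Both muons exceed the detector threshold $q_0=3$ GeV.
- Their pseudorapidities obey $|y|+\max_i|\eta_i-y|<\eta_{\max}$, with $\eta_{\max}=2.4$ in Run 2 and $2.0$ in Run 3.
- The vertex lies within the range of the scouting reconstruction, which is 11 cm in Run 2 [3] and about 70 cm in Run 3 [4].

## 3 Datasets

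For a direct comparison we keep the luminosities and pileup of [1], including its Run 3 projections. They are listed in table 1, and all results can be rescaled to other values. The mean pileup is $\mu=35$ in Run 2 and $70$ in Run 3 for the standard, parking and scouting data.

| Dataset | Single muon $Q$/GeV | Dimuon/GeV | Run 2 $\mathcal L$/fb$^{-1}$ | Run 3 $\mathcal L$/fb$^{-1}$ |
|---|---|---|---|---|
| Standard $pp$ | 24 | 17 | 140 | 280 |
| Scouting | – | section 3.1 | 96.6 | 289.8 |
| Parking | 12 | – | 48.8 | 195.2 |
| Low-pileup | 17 | 8 | 0.2 | 0.5 |
| Heavy ion | – | 3 | $1.6\times10^{-6}$ | $9.6\times10^{-6}$ |

*Table 1: Trigger thresholds and integrated luminosities.*

### 3.1 Scouting dataset

Let $\mathcal S$ be the set of fiducial pairs accepted by the scouting triggers, and put $q=4.5$ GeV. We use only the following properties of the level-1 menus.

**Run 2.** Opposite-sign pairs with $p_2>q$ and $\Delta R<1.2$ are accepted [3].

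**Run 3.** Opposite-sign pairs with $p_2>q$ and $|\eta_i|<2.0$ are accepted at any opening angle [4].

Further seeds only enlarge $\mathcal S$.

### 3.2 Single-muon datasets

As in [1], parking means single-muon $b$-parking. The inclusive dimuon parking of Run 3 has scouting-like thresholds [6, 7] and is not one of the competitors considered here.

For a single-muon threshold $Q$ we define three sets of fiducial pairs,
$$\mathcal T=\{p_1>Q\},\qquad \mathcal C=\{p_2>q,\ \Sigma>Q+q_0\},\qquad \mathcal U=\{p_1>Q,\ p_2\le q\}.$$
The single-muon trigger records at most $\mathcal T$, since isolation or displacement conditions only remove pairs. The set $\mathcal C$ will turn out to be covered by scouting, while $\mathcal U=\mathcal T\setminus\mathcal C$ need not be.

## 4 Analytic description

Let $\sigma_s(\xi)$ and $\sigma_b(\xi)$ be the visible signal and background cross sections before the trigger. They are differential in the observables $\xi$ available in both of the datasets being compared. We assume Poisson statistics and neglect systematic uncertainties.

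An analysis that gives weight $W(\xi)$ to the candidates in a set $\mathcal X$ obeys, by the Cauchy–Schwarz inequality,
$$\frac{\left(\mathcal L\int_{\mathcal X}W\sigma_s\right)^2}{\mathcal L\int_{\mathcal X}W^2(\sigma_s+\sigma_b)}\le Z^2\equiv\mathcal L\,J(\mathcal X),\qquad J(\mathcal X)=\int_{\mathcal X}\iota\,d\xi,\qquad \iota=\frac{\sigma_s^2}{\sigma_s+\sigma_b}. \tag{1}$$
Equality holds when $W$ is the purity $\sigma_s/(\sigma_s+\sigma_b)$. For $W\in\{0,1\}$ the left side is the square of the significance $s/\sqrt{s+b}$ used in [1]. Hence $Z$ is the optimum over all cuts and weights.

The function $\iota$ is homogeneous of degree one, increases with $\sigma_s$ and decreases with $\sigma_b$. For $\alpha,\beta>0$ it also satisfies
$$\iota(\alpha\sigma_s,\beta\sigma_b)\le\max(\alpha,\alpha^2/\beta)\,\iota(\sigma_s,\sigma_b). \tag{2}$$
We use no other property. The Asimov significance [14] corresponds to $\iota=2\int_0^{\sigma_s}du\,(\sigma_s-u)/(\sigma_b+u)$, which has the same properties, so our results hold for it too.

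### 4.1 Signal

At fixed $P$ the decay fills the rectangle $0\le D\le P\le\Sigma\le M$. Appendix A shows that its exact distribution is
$$d\mathrm{Prob}=\frac2\pi\,\frac{w(D)\,d\Sigma\,dD}{\sqrt{(\Sigma^2-P^2)(M^2-\Sigma^2)}},\qquad w(D)=\frac{\Sigma^2-D^2}{\sqrt{(P^2-D^2)(M^2-D^2)}}. \tag{3}$$
At fixed $\Sigma$, every momentum threshold is a cut on $D$ alone.

Appendix A also shows that lowering $D$ at fixed $P$, $y$, $t$ and $\Sigma$ has the following effects:

- It raises $p_2$ and the smaller of the two transverse impact parameters.
- It lowers $\Delta R$ and $\max_i|\eta_i-y|$.
- It leaves the decay vertex unchanged.

A pair that passes the fiducial cuts therefore still passes them when it is made more symmetric. The same is true of an upper cut on $\Delta R$ and of a minimum impact parameter for both muons. We call such cuts *monotone*. A cut on only the larger impact parameter is not of this type.

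### 4.2 Background

Let $j(P,\Sigma,D)$ be the density of $J$ after all other observables are integrated out, and write $j=g\,w$. For the significance (1), $g$ contains the production rate, the efficiency and the purity.

We define the *purity ratio* $\rho\ge1$ as the smallest number such that
$$g(P,\Sigma,D)\le\rho\,g(P,\Sigma,D')\qquad\text{for }D\in\mathcal U,\ D'\in\mathcal C. \tag{4}$$
It compares decays of parents with the same transverse momentum, so the steepness of the production spectrum does not enter directly. Some such parameter is unavoidable. If the background vanished on $\mathcal U$ and were arbitrarily large on $\mathcal C$, no bound could hold.

Suppose that the cuts are monotone and that the response is otherwise independent of $D$. Then $\rho=1$ whenever $\sigma_b/\sigma_s$ does not decrease with $D$. This holds in the following three cases and for sums of them.

1. The background is negligible.
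2. The background is isotropic in the dimuon rest frame at fixed values of the other observables.
3. The background consists of independent muons, uniform in $\eta$ and $\phi$, with vertex variables independent of $D$ and a log-convex invariant spectrum $G(p_T)$. Power laws and exponentials are examples.

In the third case, $d^3p_1d^3p_2/E_1E_2$ is proportional to the product of the pair's four-momentum measure and the rest-frame solid angle. At fixed pair momentum this gives $\sigma_b/\sigma_s\propto G\big(\tfrac{\Sigma+D}2\big)G\big(\tfrac{\Sigma-D}2\big)$, which does not decrease with $D$ because $\ln G$ is convex.

We do not claim $\rho=1$ for cascade decays of $b$-hadrons. Both $\mathcal U$ and $\mathcal C$ are recorded, so the background dependence of $\rho$ can be measured in mass sidebands. We keep $\rho$ explicit.

### 4.3 Detector

**Scouting.** Let the scouting trigger and reconstruction retain at least a fraction $h$ of $J$, so that
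$$Z_{\rm sc}^2\ge h\,\mathcal L_{\rm sc}\,J(\mathcal S). \tag{5}$$
A trigger efficiency of at least $\epsilon$, common to signal and background, contributes a factor $\epsilon$ to $h$.

Stretching the mass peak by $r\ge1$ over a flat background contributes a factor of at least $1/r$. Indeed, rescaling the mass axis turns this into $\sigma_b\to r\sigma_b$, to which (2) applies. CMS reports a momentum resolution about 10% worse than offline in Run 2 [3], and a mass resolution within 1% of offline in Run 3 [4].

**Pileup.** Collisions in a bunch crossing are modelled as a Poisson process of mean $\mu$, with a Gaussian longitudinal profile of width $\sigma_z$. We assume that a collision with no neighbour within a distance $\delta$ can be recognised, and is measured as if there were no pileup.

This defines $\delta$, and is appropriate only for track-based observables. Any loss from unresolved vertices must be included in $h$.

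With $\Delta=\delta/\sigma_z$ and $n_\mu=(1-e^{-\mu})/\mu$, appendix B shows that the fraction $F$ of isolated collisions satisfies both
$$F\ge e^{-\mu\,{\rm erf}(\Delta/2)},\qquad F\ge2n_\mu\exp\left[-\frac{\Delta^2}2-\Delta\sqrt{2\ln\frac1{n_\mu}}\right]-e^{-\mu}. \tag{6}$$
The second bound falls roughly as $1/\mu$ rather than exponentially, because the outermost collisions of a crossing are sparse.

Isolation is independent of what the collision produces. Writing $J_0$ for $J$ without pileup, the isolated collisions alone give
$$Z_{\rm sc}^2\ge hF\,\mathcal L_{\rm sc}\,J_0(\mathcal S). \tag{7}$$
As in [1], the low-pileup run is credited with no pileup at all.

**Heavy ion.** Let the PbPb cross sections, with $A=208$, be at most $A^2R_s\sigma_s$ for the signal and at least $A^2R_b\sigma_b$ for the background. The factors $R_{s,b}$ contain the lower beam energy and the nuclear effects. By (2),
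$$Z_{\rm HI}^2\le N A^2\mathcal L_{\rm HI}\,J_0(\mathcal X),\qquad N=\max(R_s,R_s^2/R_b). \tag{8}$$

## 5 Analysis

### 5.1 Opening angle

In Run 3, $\mathcal C\subset\mathcal S$ at all masses. In Run 2 we must check the cut on $\Delta R$.

The mass of a pair is given by
$$m^2=4p_1p_2\left[\sinh^2(\Delta\eta/2)+\sin^2(\Delta\phi/2)\right].$$
Suppose that $\Delta R\ge R$, where $R\le\pi$. Scaling $\Delta\eta$ and $\Delta\phi$ down until $\Delta R=R$ can only lower the bracket. Since $\sin u/u$ decreases on $(0,\pi/2]$ and $\sinh u\ge u$, the two terms are then at least $(\Delta\eta/R)^2\sin^2(R/2)$ and $(\Delta\phi/R)^2\sin^2(R/2)$. Therefore
$$\Delta R\ge R\quad\Longrightarrow\quad m^2\ge4p_1p_2\sin^2(R/2). \tag{9}$$

On $\mathcal C$ we have $p_1p_2>q(Q+q_0-q)$. Hence $\mathcal C\subset\mathcal S$ in Run 2 if
$$m<2\sin(0.6)\sqrt{q(Q+q_0-q)}. \tag{10}$$
This covers masses up to 11.3, 9.4 and 7.7 GeV for $Q=24$, 17 and 12 GeV.

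The standard dimuon trigger selects a subset of $\mathcal C$. By (9), the low-pileup dimuon trigger selects a subset of $\mathcal S$ for $m\le9$ GeV in Run 2. In Run 3 it does so at all masses.

### 5.2 Trigger scenarios

Assume $0<\lambda<\tfrac12$ and define
$$\lambda=\frac{q-q_0}{Q-q_0},\qquad \kappa=\left(1-\frac{m^2}{4Qq_0}\right)^{-1/2},\qquad k_1=\frac{2\kappa\lambda}{1-\lambda},\qquad k_2=\frac{2\arctan\sqrt\lambda}{\arcsin(1-2\lambda)}.$$
Our central result is that, for every distribution of $P$, $y$ and $t$,
$$J(\mathcal U)\le\rho k_1\,J(\mathcal C)\qquad\text{for }m^2<4Qq_0, \tag{11}$$
$$J(\mathcal T)\le\max\left(1+\tfrac12\rho k_1,\ \rho k_1\right)J(\mathcal C)\qquad\text{for }m^2<4Qq_0, \tag{12}$$
$$J(\mathcal U)\le\rho k_2\,J(\mathcal C)\qquad\text{for all }m. \tag{13}$$
The constants in (11) and (12) are optimal in the limit $m\to0$.

We prove each inequality at fixed $P$ and $\Sigma$. Integrating over these two variables then gives the result for any spectrum. In the next three paragraphs $J$ denotes the integral over $D$ only.

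If $\mathcal U$ is empty at the chosen $P$ and $\Sigma$, then $\mathcal T\subset\mathcal C$ and there is nothing to prove. Otherwise $\Sigma>Q+q_0$, and with
$$D_Q=\max(2Q-\Sigma,0),\qquad D_q=\Sigma-2q,\qquad D_0=\min(\Sigma-2q_0,P)$$
the three sets are, up to end points, the intervals
$$\mathcal C=(0,D_q),\qquad\mathcal U=(\max(D_Q,D_q),D_0),\qquad\mathcal T=(D_Q,D_0).$$

**Pairs missed by scouting.** Write
$$w(D)=\frac{\Sigma^2-D^2}{M^2-D^2}\left(1-\frac{m^2}{M^2-D^2}\right)^{-1/2}.$$
The first factor does not increase with $D$, because $\Sigma\le M$. The second is at least one everywhere. On $\mathcal U$ it is at most $\kappa$, since there $M^2-D^2\ge4p_1p_2>4Qq_0$. With $j_*=\inf_{\mathcal C}j$, equation (4) then gives $j\le\kappa\rho j_*$ on $\mathcal U$.

The length of $\mathcal U$ obeys
$$|\mathcal U|\le\min\left[2(q-q_0),\ 2(\Sigma-Q-q_0)\right].$$
After division by $D_q$, the first entry decreases with $\Sigma$. The second increases, because $Q+q_0>2q$. The two meet at $\Sigma=Q+q$, so
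$$\frac{|\mathcal U|}{D_q}\le\frac{2(q-q_0)}{Q-q}=\frac{2\lambda}{1-\lambda}.$$
Together with $J(\mathcal C)\ge j_*D_q$ this proves (11).

**Single-muon trigger.** If $D_Q\ge D_q$, then $\mathcal T=\mathcal U$ and (11) applies. Otherwise $\mathcal T$ gains $\mathcal U$ relative to $\mathcal C$ but loses the interval $(0,D_Q)$.

Put $x=\rho k_1/2$, so that $2\kappa\rho(q-q_0)=2x(Q-q)$. Using $2(Q-q)\le D_Q+D_q$ and $0\le D_Q<D_q$, we obtain
$$J(\mathcal T)-J(\mathcal C)\le j_*\left[2x(Q-q)-D_Q\right]\le j_*\left[xD_q+(x-1)D_Q\right]\le\max(x,2x-1)\,J(\mathcal C).$$
This proves (12).

**Arbitrary masses.** The product
$$w(D)\sqrt{D_0^2-D^2}=\frac{\Sigma^2-D^2}{M^2-D^2}\;\sqrt{M^2-D^2}\;\sqrt{\frac{D_0^2-D^2}{P^2-D^2}}$$
has three non-increasing factors. By (4), the values of $j\sqrt{D_0^2-D^2}$ on $\mathcal U$ are therefore at most $\rho$ times its infimum on $\mathcal C$. Integrating against $dD/\sqrt{D_0^2-D^2}$ gives
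$$J(\mathcal U)\le\rho\,\frac{\arccos\left[\max(D_Q,D_q)/D_0\right]}{\arcsin(D_q/D_0)}\,J(\mathcal C).$$

Replacing $D_0$ by $\Sigma-2q_0$ can only increase this ratio. Now $D_q/(\Sigma-2q_0)$ increases with $\Sigma$, and exceeds $1-2\lambda$ for $\Sigma>Q+q_0$. The ratio $D_Q/(\Sigma-2q_0)$ does not increase. The two agree at $\Sigma=Q+q$, where they equal $(1-\lambda)/(1+\lambda)$. The numerator is thus at most
$$\arccos\frac{1-\lambda}{1+\lambda}=2\arctan\sqrt\lambda,$$
and (13) follows.

**Optimality.** As $m\to0$ we have $\Sigma\to P$ and $w\to1$. Take $g$ constant on $\mathcal C$ and $\rho$ times larger on $\mathcal U$. Parents with $P=Q+q$ then give $J(\mathcal T)=J(\mathcal U)=\rho k_1J(\mathcal C)$. Parents with $P=2Q$ give $J(\mathcal T)=(1+\rho k_1/2)J(\mathcal C)$. Neither constant can be lowered.

## 6 Results and discussion

Let $f=J(\mathcal C)/J(\mathcal S)\le1$ be the share of the scouting sensitivity that lies in $\mathcal C$. Combining (5) and (7) with section 5 gives, for a $pp$ dataset $B$,
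$$\boxed{\ \frac{Z_B}{Z_{\rm sc}}\le\sqrt{\frac{K\,f\,\mathcal L_B}{h\,F\,\mathcal L_{\rm sc}}}\ } \tag{14}$$
with the following choices.

- The constant is $K=1+\rho\min(k_1,k_2)$, with $k_1$ omitted where it is undefined. For parking, which has only a single-muon trigger, the constant in (12) may be used instead.
- For the standard and parking data, $F=1$.
- For the low-pileup data, $F$ obeys (6). We set $f=1$, because its dimuon trigger reaches below $\Sigma=Q+q_0$.

For heavy ion pairs inside $\mathcal S$, equations (7) and (8) give the same formula with $K=N$, $f=1$ and $\mathcal L_B=A^2\mathcal L_{\rm HI}$.

Table 2 evaluates these bounds for the least favourable spectrum, $f=1$. We take $\sigma_z=35$ mm as a representative width of the luminous region.

| Dataset | Run | Masses | $K$ | $\rho=1$ | $\rho=3$ |
|---|---|---|---|---|---|
| Standard $pp$ | 2 | $\le11$ GeV | $1+0.202\rho$ | 1.32 | 1.53 |
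| Standard $pp$ | 3 | all | $1+0.507\rho$ | 1.21 | 1.57 |
| Parking | 2 | $\le7.7$ GeV | $1+0.261\rho$ | 0.80 | 0.95 |
| Parking | 3 | all | $1+1.062\rho$ | 1.18 | 1.68 |
| Low-pileup | 2 | $\le9$ GeV | $1+0.309\rho$ | 0.070 (0.33) | 0.084 (0.40) |
| Low-pileup | 3 | all | $1+0.700\rho$ | 0.096 (0.50) | 0.13 (0.67) |
| Heavy ion, inside $\mathcal S$ | 2 | all | $N$ | $0.036\ (0.17)\times\sqrt N$ | same |
| Heavy ion, inside $\mathcal S$ | 3 | all | $N$ | $0.067\ (0.35)\times\sqrt N$ | same |

*Table 2: Upper bounds on $\sqrt h\,Z_B/Z_{\rm sc}$, rounded up. The last four rows use $\delta=1$ mm, with the values for $\delta=10$ mm in brackets.*

**Standard and parking datasets.** The advantage of these datasets over scouting is limited for every production mechanism and lifetime. The dependence on the background is mild, as the two columns for $\rho$ show.

The recorded 2018 parking sample has 41.6 fb$^{-1}$ [5] and thresholds down to 7 GeV [6]. Even if all of it is assigned $Q=7$ GeV, equation (12) gives $Z_{\rm park}\le0.86\,Z_{\rm sc}$ for $m\le5$ GeV and $\rho=h=1$.

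Streams recorded in the same bunch crossings as scouting add at most the pairs in $\mathcal U$. In Run 2, for $m\le7.7$ GeV and $\rho=h=1$, equation (11) limits the gain from adding both the standard and the parking stream to a factor $\sqrt{1+k_1}<1.24$.

**Falling spectra.** There is no reverse inequality, since a signal confined to $\Sigma<15$ GeV can be recorded by scouting and is invisible to the standard and parking triggers. The gain from scouting can be quantified under a condition on the slope.

Let $H(\Sigma)$ be the density of $J$ in $\Sigma$ for scouted pairs with $p_2>q$. A light parent with constant purity and spectrum $P^{-n-1}dP$, where $n>0$, gives $H\propto(\Sigma-2q)\Sigma^{-n-2}$. Suppose only that the ratio of $H$ to this shape does not increase for $\Sigma>2q$. The share of $H$ above $Q+q_0$ is then at most that of the reference shape, and integration gives
$$f\le\tau^n(n+1-n\tau),\qquad\tau=\frac{2q}{Q+q_0}. \tag{15}$$

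For example, $n=3$ gives $f\le1/9$ for the standard dataset. With $\rho=h=1$, scouting is then at least 2.2 times more significant in Run 2 and 2.4 times in Run 3.

Comparable reach, as found in [1], is therefore the worst case for an optimised scouting analysis. A single mass window can hide this, because it mixes hard pairs of high purity with soft pairs of low purity. The weights in (1) prevent such dilution.

**Low-pileup dataset.** By (6), the Run 2 scouting data contain at least 54 fb$^{-1}$ of collisions isolated by 1 mm, and at least 2.4 fb$^{-1}$ isolated by 10 mm. At $\delta=35$ mm they still contain 0.23 fb$^{-1}$, which exceeds the entire low-pileup run. In Run 3 the corresponding statement holds up to at least $\delta=28$ mm.

For track-based dimuon searches, a vertex veto thus provides a larger clean sample than dedicated running, at no cost in beam time.

**Heavy ion dataset.** Inside $\mathcal S$, and for $h=1$ and $\delta=1$ mm, heavy ions can match scouting only if $N$ exceeds about 790 in Run 2 or 220 in Run 3. This calls for a strong suppression of the background or an enhancement of the signal well beyond $A^2$. Coherent photon fusion [15] is such an enhancement and remains an exception.

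The restriction to $\mathcal S$ matters. A resonance with $m=8$ GeV and $P\to0$ decays to back-to-back muons of at most 4 GeV. It fails the scouting seeds of [3, 4] and the other $pp$ triggers of table 1, but can pass the heavy ion trigger.

For such signals we apply the idea of [11]. Suppose that the scouting stream records a fraction $\nu$ of all crossings and stores all fiducial muons in them. Suppose also that an additional collision never causes the trigger to fail. The other collisions in a signal crossing are distributed as an ordinary crossing, so every signal collision is recorded with probability at least $\nu$.

For observables insensitive to pileup, (8) then gives, on the whole fiducial volume,
$$\frac{Z_{\rm HI}}{Z_{\rm sc}}\le\sqrt{\frac{NA^2\mathcal L_{\rm HI}}{h\,\nu\,\mathcal L_{\rm sc}}}. \tag{16}$$
A Run 3 scouting rate of 26 kHz and a crossing rate of 30 MHz [6] make the right side $1.3\sqrt{N/h}$. Heavy ions may therefore be competitive for such soft signals, but their advantage is bounded.

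## 7 Summary and conclusion

We have bounded the reach of the standard, parking, low-pileup and heavy ion datasets by that of scouting, for all production mechanisms and lifetimes of an isotropically decaying dimuon resonance. The result extends the ranking of [1] from one benchmark and selection to a class of signals analysed optimally, with the actual scouting triggers. It also shows that the near equality of scouting and standard data is one-sided. Scouting cannot lose by much, while its gain is unbounded.

The inequalities are exact within the description of sections 2 and 4. We have not determined the experimental inputs $\rho$, $h$, $\delta$ and $N$, and table 2 is conditional on them. The bounds are relative and statistical. They do not cover decays outside the fiducial volume, or analyses that rely on information missing from the scouting record. These are the cases in which the fully reconstructed datasets can still be decisive.

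Within this scope, the results favour extending the acceptance and event content of dimuon scouting over dedicated low-pileup running.

## A Decay phase space

Boost along the beam until the parent has no longitudinal momentum, and let its transverse momentum point along $x$. If $\mathbf n$ is the rest-frame direction of the harder muon, the muon momenta are
$$\tfrac12\left(P\pm Mn_x,\ \pm mn_y,\ \pm mn_z\right).$$
It follows that $\Sigma D=PMn_x$ and $\Sigma^2+D^2=P^2+M^2n_x^2+m^2n_y^2$. Solving these relations with $|\mathbf n|=1$ gives
$$n_x=\frac{\Sigma D}{PM},\qquad n_y^2=\frac{(\Sigma^2-P^2)(P^2-D^2)}{m^2P^2},\qquad n_z^2=\frac{(M^2-\Sigma^2)(M^2-D^2)}{m^2M^2}. \tag{17}$$
These are the classical sphero-conal coordinates. They map the rectangle $0\le D\le P\le\Sigma\le M$ onto one octant of the sphere.

The Jacobian is
$$\left|\frac{\partial(n_x,n_y)}{\partial(\Sigma,D)}\right|=\frac{|n_y|}{PM}\left(\frac{D^2}{P^2-D^2}+\frac{\Sigma^2}{\Sigma^2-P^2}\right)=\frac{\Sigma^2-D^2}{mM\sqrt{(\Sigma^2-P^2)(P^2-D^2)}}.$$
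Using $d\Omega=dn_x\,dn_y/|n_z|$ and multiplying by $8/4\pi$ gives (3).

The vertex lies along $x$ at transverse distance $ctP/m$, which does not depend on $D$. With the upper sign for the harder muon, the impact parameters and pseudorapidities are
$$d_{1,2}=\frac{ct}m\,\frac{\sqrt{(\Sigma^2-P^2)(P^2-D^2)}}{\Sigma\pm D},\qquad \sinh|\eta_{1,2}-y|=\frac{\sqrt{(M^2-\Sigma^2)(M^2-D^2)}}{M(\Sigma\pm D)}.$$
The smaller impact parameter is $d_1$, which decreases with $D$. The larger pseudorapidity offset belongs to the softer muon. It increases with $D$, because the logarithmic derivative of its hyperbolic sine is
$$\frac1{\Sigma-D}-\frac D{M^2-D^2}=\frac{M^2-\Sigma D}{(\Sigma-D)(M^2-D^2)}\ge0.$$

Finally, the expressions for $P^2$ and $M^2$ in terms of the muon momenta give
$$1-\cos\Delta\phi=\frac{2(\Sigma^2-P^2)}{\Sigma^2-D^2},\qquad\cosh\Delta\eta-1=\frac{2(M^2-\Sigma^2)}{\Sigma^2-D^2}.$$
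Both increase with $D$. This establishes the statements of section 4.1.

## B Isolated collisions

Measure positions in units of $\sigma_z$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function. By the Mecke equation [16], the other collisions seen from a given collision form an independent Poisson process of the same intensity. Hence
$$F=\int dz\,\varphi(z)\,e^{-\mu[\Phi(z+\Delta)-\Phi(z-\Delta)]}.$$
The average of the bracket is the probability that two independent standard normal variables differ by less than $\Delta$, namely ${\rm erf}(\Delta/2)$. Jensen's inequality gives the first bound in (6).

A collision at $z$ is isolated if no other lies above $z-\Delta$, or if none lies below $z+\Delta$. Averaged over $z$, these two events have the same probability $F_+$. They occur together only if there is no other collision. Thus $F\ge2F_+-e^{-\mu}$.

Substituting $u=z-\Delta$ gives
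$$F_+=\int du\,\varphi(u+\Delta)\,e^{-\mu[1-\Phi(u)]}=n_\mu\,e^{-\Delta^2/2}\left\langle e^{-\Delta u}\right\rangle,$$
where the average uses the normalised density $\varphi(u)e^{-\mu[1-\Phi(u)]}/n_\mu$.

This density is at most $\varphi/n_\mu$. For $\theta>0$, Jensen's inequality therefore gives
$$e^{\theta\langle u\rangle}\le\langle e^{\theta u}\rangle\le e^{\theta^2/2}/n_\mu.$$
Choosing $\theta=\sqrt{2\ln(1/n_\mu)}$ yields $\langle u\rangle\le\sqrt{2\ln(1/n_\mu)}$. Since $\langle e^{-\Delta u}\rangle\ge e^{-\Delta\langle u\rangle}$, the second bound in (6) follows.

## References

[1] H. El Faham, A. Giammanco and J. Hajer, *Exploiting exotic LHC datasets for long-lived new particle searches*, arXiv:2211.02171.

[2] M. Drewes et al., *Searching for new long lived particles in heavy ion collisions at the LHC*, arXiv:1810.09400; see also arXiv:1905.09828.

[3] CMS collaboration, *Search for long-lived particles decaying into muon pairs in proton-proton collisions at $\sqrt s=13$ TeV collected with a dedicated high-rate data stream*, arXiv:2112.13769.

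[4] CMS collaboration, *Search for long-lived particles decaying into muons in proton-proton collisions at $\sqrt s=13.6$ TeV using data scouting*, arXiv:2606.25840.

[5] CMS collaboration, *Search for low-mass hidden-valley dark showers with non-prompt muon pairs in proton-proton collisions at $\sqrt s=13$ TeV*, arXiv:2511.11888.

[6] CMS collaboration, *Enriching the physics program of the CMS experiment via data scouting and data parking*, arXiv:2403.16134.

[7] CMS collaboration, *Strategy and performance of the CMS long-lived particle trigger program in proton-proton collisions at $\sqrt s=13.6$ TeV*, arXiv:2601.17544.

[8] S. Born, R. Karur, S. Knapen and J. Shelton, *Scouting for dark showers at CMS and LHCb*, arXiv:2303.04167.

[9] G. P. Salam and E. Slade, *Cuts for two-body decays at colliders*, arXiv:2106.08329.

[10] ATLAS collaboration, *Observation of photon-induced $W^+W^-$ production in $pp$ collisions at $\sqrt s=13$ TeV using the ATLAS detector*, arXiv:2010.04019.

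[11] B. Nachman and F. Rubbo, *Search strategy using LHC pileup interactions as a zero bias sample*, arXiv:1608.06299.

[12] ATLAS collaboration, *Using pile-up collisions as an abundant source of low-energy hadronic physics processes in ATLAS and an extraction of the jet energy resolution*, arXiv:2407.10819.

[13] B. Bhattacherjee et al., *From obstacle to opportunity: uncovering the silver lining of pileup*, arXiv:2503.11760.

[14] G. Cowan, K. Cranmer, E. Gross and O. Vitells, *Asymptotic formulae for likelihood-based tests of new physics*, arXiv:1007.1727.

[15] S. Knapen, T. Lin, H. K. Lou and T. Melia, *Searching for axion-like particles with ultra-peripheral heavy-ion collisions*, arXiv:1607.06083.

[16] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), chapter 4.
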